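\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Dbc}{{\bf D}^b_c}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pD}{{}^p{\bf D}}
\newcommand{\tl}[1]{\widetilde{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
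\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On vanishing theorems for local systems associated to degenerate Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the non-degeneracy assumptions from the vanishing theorems of Gelfand-Kapranov-Zelevinsky and Esterov-Takeuchi. To arbitrary Laurent polynomials and exponents we attach a finite set of resonant directions. The twisted cohomology is concentrated in the middle degree unless the cone generated by these directions contains a plane, and the natural map from compactly supported cohomology is an isomorphism if and only if the set is empty. The proofs use Mellin transforms of perverse sheaves to exclude cancellation in A'Campo's formula.
\end{abstract}

\section{Introduction}\label{sec:1}

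The twisted cohomology groups behind Euler integrals usually vanish outside the middle degree, and it is a classical problem to find explicit conditions on the exponents which guarantee this. We treat it in the following setting. Let $P_1,\dots,P_k$ be non-zero Laurent polynomials on $T_0=(\CC^*)^d$ ($d\geq1$) with Newton polytopes $\Delta_1,\dots,\Delta_k$. Our only standing assumption is that $\Delta=\Delta_1+\dots+\Delta_k$ has dimension $d$. Put $n=d+k$ and $W=T_0\setminus\bigcup_iP_i^{-1}(0)$. The functions
\begin{equation}
y=(y_1,\dots,y_n)=(x_1,\dots,x_d,P_1,\dots,P_k)
\end{equation}
embed $W$ as a closed subvariety of $T=(\CC^*)^n$. For $c\in\CC^n$ let $\LL_c=\CC_W\,y_1^{c_1}\cdots y_n^{c_n}$, and set $\M=R\iota_*\LL_c$ for the inclusion $\iota:W\hookrightarrow T_0$. We ask when we have the concentration
\begin{equation}\label{conc}
H^j(W;\LL_c)=0\qquad(j\neq d).
\end{equation}

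Gelfand-Kapranov-Zelevinsky \cite{GKZ} proved \eqref{conc} for non-degenerate polynomials and nonresonant $c$. Esterov-Takeuchi \cite{ET} relaxed this in two ways. Their Theorems 3.3 and 3.11 allow isolated singular points in $T_0$, but keep non-degeneracy and nonresonance along the whole toric boundary; they also give $H^j_c(T_0;\M)\simeq H^j(T_0;\M)$. Their Theorem 5.1 needs only $c\notin\ZZ^n$, but requires full non-degeneracy and $\dim\Delta_i=d$ for all $i$.

For arbitrary $P_i$, \eqref{conc} is known for generic $c$ (see \cite{GL} and \cite[Appendix A]{AFST}). The usual explicit condition is as follows. Let $X$ be a \emph{good compactification} of $W$, that is, a smooth projective one with simple normal crossing boundary. For each boundary component $E$ set
\begin{equation}
v_E=(\ord_Ey_1,\dots,\ord_Ey_n)\in\ZZ^n .
\end{equation}
This vector is non-zero because $W$ is closed in $T$. Then \eqref{conc} holds if $\langle v_E,c\rangle\notin\ZZ$ for \emph{every} $E$.

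We show that most of these conditions are superfluous. Write $v_E=n_Eu_E$ with $n_E>0$ and $u_E$ primitive, and let $E^\circ$ be the set of points of $E$ on no other boundary component. For a primitive vector $u\in\ZZ^n$ put
\begin{equation}\label{zeta0}
\zeta_u(z)=\prod_{E:\,u_E=u}(1-z^{n_E})^{(-1)^{d-1}\chi(E^\circ)} .
\end{equation}
We will see that $\zeta_u$ is a polynomial which does not depend on $X$. We call $u$ a \emph{resonant direction} for $c$ if $\zeta_u(e^{2\pi i\langle u,c\rangle})=0$. There are finitely many of them. Let $\Lambda(c)\subset\RR^n$ be the largest linear subspace of the convex cone which they generate, and let $p:\RR^n\to\RR^d$ be the projection to the first $d$ coordinates.

\begin{theorem}\label{main}
Let $P_1,\dots,P_k$ be arbitrary with $\dim\Delta=d$, and let $c\in\CC^n$.
\begin{enumerate}
\item[\rm(i)] If $\dim\Lambda(c)\leq1$, the concentration \eqref{conc} holds. If $\Lambda(c)\neq0$, then
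\begin{equation}
H^j(W;\LL_c)=0\quad\text{for }\ j<d-\min\{\dim\Lambda(c)-1,\ \dim p(\Lambda(c))\}.
\end{equation}
\item[\rm(ii)] The natural map $H^*_c(T_0;\M)\to H^*(T_0;\M)$ is an isomorphism if and only if $p(u)=0$ for every resonant direction $u$.
\item[\rm(iii)] The natural map $H^*_c(W;\LL_c)\to H^*(W;\LL_c)$ is an isomorphism if and only if there is no resonant direction.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) will be proved for local systems of any rank on all smooth subvarieties of $T$ with finite stabilizer. The following consequence needs no resolution of singularities. For a primitive $\nu\in\ZZ^d$ let $m_i(\nu)$ be the minimum of $\langle\nu,\cdot\rangle$ on $\Delta_i$, let $P_i^\nu$ be the part of $P_i$ supported on the face where it is attained, and put $\tl\nu=(\nu,m_1(\nu),\dots,m_k(\nu))$. We call $\nu$ \emph{regular} if for each non-empty $J\subset\{1,\dots,k\}$ the forms $dP_i^\nu$ ($i\in J$) are linearly independent at all common zeros in $T_0$ of the $P_i^\nu$ ($i\in J$). We call $\nu$ \emph{bad} if it is not regular, or if it is the inner normal of a facet of $\Delta$ and $\langle\tl\nu,c\rangle\in\ZZ$.

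\begin{corollary}\label{half}
If the bad vectors lie in an open half-space of $\RR^d$, then \eqref{conc} holds. More generally, if the convex cone which they generate contains no linear subspace of dimension $>\ell$, then $H^j(W;\LL_c)=0$ for $j<d-\ell$.
\end{corollary}

Under the hypotheses of \cite[Theorems 3.3 and 3.11]{ET} there is no bad vector at all. Thus both of those hypotheses may fail on an entire open half-space. In Theorem \ref{deg} and Corollary \ref{ci} we also extend \cite[Theorems 5.1 and 1.1]{ET} to degenerate polynomials. In Theorem \ref{unif} we give a condition on $c$, depending only on the Newton polytopes, under which \eqref{conc} holds for \emph{all} coefficients.

The bounds in Theorem \ref{main} (i) and Corollary \ref{half} are attained (Example \ref{ex1}). Unlike (ii) and (iii), part (i) is only a sufficient condition. This is unavoidable, since the $\zeta_u$ and the Newton polytopes do not determine whether \eqref{conc} holds (Example \ref{ex3}).

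Let us indicate the closest earlier work. The Mellin transform is due to Gabber-Loeser \cite{GL}, as is the relation between its torsion and perverse sheaves of Euler characteristic zero. Zeta functions attached to rays occur in the determinant formula of Loeser-Sabbah \cite{LS}. A local counterpart of (iii), for sheaves rather than their global cohomology, is proved in \cite{BLSW}. For sch\"on varieties, Sattelberger-van der Veer \cite{SV} showed that the divisors with $\chi(E^\circ)\neq0$ govern the escape of critical points of $y^c$. For hyperplane arrangements, Xie \cite[Theorem 1.4]{Xie}, refining Cohen-Dimca-Orlik \cite{CDO}, recently proved the concentration when the vectors $v_E$ with $\langle v_E,c\rangle\in\ZZ$ satisfy no positive linear relation. For complements of non-zero Euler characteristic, that result is contained in Corollary \ref{van}.

\section{Preliminary results}\label{sec:2}

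We follow the terminology of \cite{Dimca}. Local systems are of finite rank over $\CC$ unless stated otherwise. We freely use Artin's theorem: for an affine morphism $f$, the functor $Rf_*$ is right and $Rf_!$ is left $t$-exact for the perverse $t$-structure.

Let $\sR=\CC[\pi_1(T)]=\CC[\ZZ^n]$, with basis $[v]$ ($v\in\ZZ^n$). Let $\cR$ be the rank one local system of $\sR$-modules on $T$ whose monodromy along $v$ is $[v]$. For a character $\xi$ of $\ZZ^n$, we denote by $\CC_\xi$ both the corresponding $\sR$-module and the corresponding local system. We use the same notation for other tori.

\begin{theorem}[{\cite[Theorem 3.4.1]{GL}, \cite[Theorem 3.2]{LMW}}]\label{mellin}
The Mellin transform $F\mapsto R\Gamma(T;F\otimes\cR)$ is a $t$-exact functor from $\Dbc(T)$, with the perverse $t$-structure, to the bounded derived category of finitely generated $\sR$-modules.
\end{theorem}

Let $Y\subset T$ be a smooth closed subvariety of pure dimension $e$ and $V$ a local system on $Y$. Then $V\otimes\cR$ has only one cohomology module, $\sM(Y)=H^e(Y;V\otimes\cR)$. Its rank is $(-1)^e\chi(Y)\rk V$, and
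\begin{equation}\label{tor}
H^{e-i}(Y;V\otimes\CC_\xi)\simeq\Tor_i^{\sR}(\sM(Y),\CC_\xi).
\end{equation}

For a boundary component $E$ of a good compactification, $A_E$ denotes the monodromy of the given local system around $E$.

\begin{theorem}[A'Campo's formula]\label{acampo}
Let $U$ be a smooth quasi-projective variety with a good compactification $X$, and let $g:U\to\CC^*$ be non-constant on each component. Let $V$ be a local system on $U$ over a field, and $h$ the monodromy of $g$ along a small circle around $0$. Put $N_E=\ord_Eg$. Then
\begin{equation}
\prod_j\det\bigl(\lambda-h\mid H^j(g^{-1}(t);V)\bigr)^{(-1)^j}=\prod_{E:\,N_E>0}\det(\lambda^{N_E}-A_E)^{\chi(E^\circ)} .
\end{equation}
\end{theorem}

If $g$ extends to a morphism $X\to\PP^1$, this is the formula of \cite{AC} with coefficients; see \cite[Section 6.1]{Dimca} and \cite[Section 5]{MT}. One reduces to this case by repeatedly blowing up an intersection $E\cap E'$ with $N_E>0>N_{E'}$ and $N_E-N_{E'}$ maximal. This leaves the old sets $E^\circ$ unchanged, and the new ones are $\CC^*$-bundles.

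\begin{definition}
A smooth closed subvariety of $T$ is \emph{essential} if none of its components is invariant under a subtorus of positive dimension.
\end{definition}

The variety $W$ is essential. Indeed, if it is invariant under the one-parameter subgroup $u$, then each $P_i$ is quasi-homogeneous of degree $u_{d+i}$ for the weight $p(u)$. Since $\dim\Delta=d$, this forces $p(u)=0$, and then $u=0$.

\begin{lemma}\label{ampl}
Let $Y\subset T$ be essential of pure dimension $e$, and let $q:T\to T/S$ be the quotient by a subtorus of dimension $r\geq1$. Assume that the fibers of $q|_Y$ have dimension $\leq f$, and put $\delta=\min\{f,r-1\}$. Then $Rq_*V[e]\in\pD^{\geq-\delta}$ for any local system $V$ on $Y$.
\end{lemma}

\begin{proof}
By duality we must show that $Rq_!V^\vee[e]\in\pD^{\leq\delta}$. Let $B_i$ be the set over which the fibers have dimension $i$. There the stalks lie in degrees $\leq2i-e$. So it suffices to check that $2i-e+\dim B_i\leq\delta$ whenever $B_i\neq\emptyset$. For $i\leq\delta$ this follows from $i+\dim B_i\leq e$. The only other case is $i=r=\delta+1$. Then the fibers are cosets of $S$. Their union is closed and contains no component of $Y$, so $r+\dim B_r\leq e-1$.
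\end{proof}

Let $\kappa:\CC^*\hookrightarrow\CC$ be the inclusion. For $H\in\Dbc(\CC^*)$ put $\Theta(H)=R\Gamma(\CC;\kappa_!H)$. This is Deligne's fiber functor (see \cite{Katz}). For small punctured disks $D_0$, $D_\infty$ about $0$, $\infty$ we have distinguished triangles
\begin{align}
R\Gamma_c(\CC^*;H)\longrightarrow\Theta(H)&\longrightarrow R\Gamma(D_\infty;H)\overset{+1}{\longrightarrow},\label{tr1}\\
\Theta(H)\longrightarrow R\Gamma(\CC^*;H)&\longrightarrow R\Gamma(D_0;H)\overset{+1}{\longrightarrow}.\label{tr2}
\end{align}
The third terms have Euler characteristic zero. Each vanishes exactly when $1$ is not an eigenvalue of the corresponding monodromy on the cohomology sheaves of $H$. In addition, $\Theta(H)=0$ if these sheaves are locally constant on $\CC^*$. Finally, $\Theta(H)$ is also the compactly supported cohomology of the direct image of $H$ on $\PP^1\setminus\{0\}$, so $\Theta$ is $t$-exact by Artin's theorem.

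\begin{lemma}\label{morse}
Let $T'=(\CC^*)^m$ with $m\geq1$, and let $G\in\Dbc(T')$. For all $w\in\ZZ^m$ outside finitely many hyperplanes, the monomial $g:T'\to\CC^*$ with exponent $w$ satisfies
\begin{equation}
\Theta(Rg_!G)\overset{\sim}{\longrightarrow}\Theta(Rg_*G),\qquad\dim H^j\Theta(Rg_*G)=\chi(T';\pH^jG).
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion it suffices to show that $Rg_!G\to Rg_*G$ induces an isomorphism on vanishing cycles at every $t_0\in\CC^*$, since its cone then has locally constant cohomology. This property of $G$ is stable under shifts and cones. So we may assume that $G=a_!V$, where $a:Z\hookrightarrow T'$ is a smooth connected locally closed subvariety and $V$ is a local system.

Choose a good compactification $X$ of $Z$ such that $a$ extends to $X\to(\PP^1)^m$. Let $D\subset X$ be the inverse image of $(\PP^1)^m\setminus T'$. Then $\pi:X\setminus D\to T'$ is proper and $G=R\pi_*G'$, where $G'$ is the extension of $V$ by zero. Along each component of $D$, the vector of orders of the coordinates of $T'$ is non-zero. We take $w$ orthogonal to none of these vectors.

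Let $i:X\setminus D\to X\times\CC^*$ be the graph of $g\circ\pi$. The cone $K$ of $i_!G'\to Ri_*G'$ is supported on $D\times\CC^*$. Its direct image under the proper projection to $\CC^*$ is the cone of $Rg_!G\to Rg_*G$. Near a point of $D$ choose coordinates $z$ in which $X\setminus Z$ is a union of coordinate hyperplanes and $g\circ\pi=z_1^{a_1}\cdots z_r^{a_r}$ with $a_1\neq0$. For $t$ near $t_0$, replace $z_1$ by $z_1(t/t_0)^{-1/a_1}$. In the new coordinates both the graph and the boundary are independent of $t$. Hence $K$ is locally constant in the $t$-direction and has no vanishing cycles along $t=t_0$. The same is then true of its proper direct image.

Now apply the first assertion to each $\pH^jG$. Since $g$ is affine and $\Theta$ is $t$-exact, $\Theta(Rg_*\pH^jG)$ is concentrated in degree $0$. It therefore computes $H^j\Theta(Rg_*G)$. By \eqref{tr2} its dimension is $\chi(T';\pH^jG)$.
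\end{proof}

\section{Some results on monodromy zeta functions}\label{sec:3}

In general an eigenvalue of the monodromy may cancel from the alternating product in Theorem \ref{acampo}. In this section we show that this never happens for essential subvarieties, even when their cohomology lives in several degrees.

\begin{proposition}\label{tf}
If $Y\subset T$ is essential of pure dimension $e$, then $\sM(Y)$ is torsion-free for any local system $V$.
\end{proposition}

\begin{proof}
Take a good compactification of $Y$ and put $f=\prod_E\det(1-[v_E]A_E)\in\sR$. If $f(\xi)\neq0$, no boundary monodromy of $V\otimes\CC_\xi$ has the eigenvalue $1$. Its cohomology then agrees with its compactly supported cohomology, and so lies in degree $e$. By \eqref{tor}, $\sM(Y)$ is free near $\xi$. Hence the torsion of $\sM(Y)$ is killed by a power of $f$.

Now $f$ is a product of elements $1-\alpha[u]$ with $\alpha\in\CC^*$ and $u$ primitive. It suffices to show that each of them acts injectively. Twisting $V$ by a character, we may assume that $\alpha=1$. Let $q:T\to T'$ be the quotient by the one-parameter subgroup $u$, and $\cR'$ the analogue of $\cR$ on $T'$. The cokernel of the injection $1-[u]:\cR\to\cR$ is $q^{-1}\cR'$. So the kernel of $1-[u]$ on $\sM(Y)$ is
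\begin{equation}
H^{e-1}(Y;V\otimes q^{-1}\cR')=H^{-1}(T';Rq_*V[e]\otimes\cR').
\end{equation}
It vanishes by Lemma \ref{ampl} with $r=1$ and Theorem \ref{mellin}.
\end{proof}

\begin{proposition}\label{nocancel}
In Theorem \ref{acampo}, let $U$ have pure dimension $e+1$ and let $V$ be a $\CC$-local system. Let $y:U\to T$ be a morphism and put $v_E=\ord_Ey$. Assume that, for some sufficiently small $t$, it embeds $U_t=g^{-1}(t)$ as an essential closed subvariety. Then
\begin{equation}\label{Phi}
\Phi(\lambda)=\prod_{E:\,N_E>0}\det(\lambda^{N_E}-[v_E]A_E)^{(-1)^e\chi(E^\circ)}
\end{equation}
belongs to $\sR[\lambda]$, is the characteristic polynomial of $h$ on $\sM(U_t)$, and satisfies $\Phi(h)=0$. The eigenvalues of $h$ on $\bigoplus_jH^j(U_t;V)$ are exactly the roots of the polynomial $\overline\Phi\in\CC[\lambda]$ obtained by setting all $[v]=1$.
\end{proposition}

\begin{proof}
Let $\mathsf K$ be the fraction field of $\sR$. Apply Theorem \ref{acampo} to $V\otimes y^{-1}\cR\otimes_{\sR}\mathsf K$. It shows that $\Phi$ is the characteristic polynomial of $h$ on $\sM(U_t)\otimes_{\sR}\mathsf K$. As $\sM(U_t)$ is finitely generated, the roots of $\Phi$ are integral over the normal ring $\sR$. Hence $\Phi\in\sR[\lambda]$.

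By Cayley-Hamilton and Proposition \ref{tf}, $\Phi(h)=0$ on $\sM(U_t)$ itself. The isomorphism \eqref{tor} commutes with $h$, so $\overline\Phi(h)=0$ on every $H^j(U_t;V)$. Conversely, each determinant in \eqref{Phi} is monic, so $\overline\Phi$ is given by the same product with $[v_E]=1$. By Theorem \ref{acampo} for $V$, all its roots are eigenvalues.
\end{proof}

From now on let $Y\subset T$ be connected and essential of dimension $d\geq1$, and let $V$ be a local system on $Y$. With the notation of Section \ref{sec:1}, put
\begin{equation}
\zeta^V_u(z)=\prod_{E:\,u_E=u}\det(1-z^{n_E}A_E)^{(-1)^{d-1}\chi(E^\circ)} .
\end{equation}
We call $u$ \emph{resonant} for $V$ if $\zeta^V_u(1)=0$. For $Y=W$ and $V=\LL_c$ we have $\zeta_u^V(z)=\zeta_u(e^{2\pi i\langle u,c\rangle}z)$, so this agrees with the earlier definition. Let $\mu_E$ be the algebraic multiplicity of the eigenvalue $1$ of $A_E$. The order of $\zeta_u^V$ at $1$ is $(-1)^{d-1}\sum_{u_E=u}\chi(E^\circ)\mu_E$. In particular $V$ and $V^\vee$ have the same resonant directions.

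\begin{proposition}\label{key}
Each $\zeta^V_u$ is a polynomial independent of the compactification. For $w\in\ZZ^n$ and small $t\neq0$ put $Y_t=Y\cap\{y^w=t\}$. Then
\begin{equation}\label{degree}
(-1)^{d-1}\chi(Y_t)\rk V=\sum_u\max\{\langle w,u\rangle,0\}\deg\zeta^V_u .
\end{equation}
The monodromy around $t=0$ has the eigenvalue $1$ on $H^*(Y_t;V)$ if and only if $\langle w,u\rangle>0$ for some resonant $u$.
\end{proposition}

\begin{proof}
If $y^w$ is constant on $Y$, then $Y_t=\emptyset$ and $w$ is orthogonal to all $v_E$, so the assertions about $w$ are trivial. Assume that it is not constant. For each of the countably many one-dimensional subtori $S$, the set $\{y\mid Sy\subset Y\}$ is a proper closed subset of $Y$. It contains components of only finitely many $Y_t$. Hence $Y_t$ is essential for all but countably many $t$. Proposition \ref{nocancel}, with $g=y^w$ and $N_E=\langle w,v_E\rangle$, gives
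\begin{equation}\label{factor}
\Phi(\lambda)=\prod_{u:\,\langle w,u\rangle>0}\lambda^{\langle w,u\rangle\deg\zeta^V_u}\ \zeta^V_u\bigl([u]\lambda^{-\langle w,u\rangle}\bigr).
\end{equation}
For these $u$ and $\alpha\in\CC^*$, the elements $1-\alpha[u]\lambda^{-\langle w,u\rangle}$ are pairwise non-associate primes of the factorial ring $\sR[\lambda^{\pm1}]$. Since $\Phi$ is a polynomial independent of the compactification, so is each $\zeta_u^V$ in \eqref{factor}. Every $u_E$ occurs for some $w$, which proves the first assertion. Taking degrees gives \eqref{degree}. Finally, $\overline\Phi(1)=\prod_{\langle w,u\rangle>0}\zeta^V_u(1)$.
\end{proof}

\begin{lemma}\label{add}
Let $g:T'\to\CC^*$ be a non-constant monomial on a torus. For a perverse sheaf $F$ on $T'$, let $\Sp(F)$ be the set of eigenvalues of the monodromy around $0$ on the cohomology sheaves of $Rg_*F$. Then $\Sp(F)$ is the union of the sets $\Sp(F')$ over the composition factors $F'$ of $F$.
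\end{lemma}

\begin{proof}
For small $t$ the complex $F|_{g^{-1}(t)}[-1]$ is perverse. Let $Q(F)$ be its Mellin transform on $T'$, localized at the trivial character. By Theorem \ref{mellin}, short exact sequences of perverse sheaves give short exact sequences of finitely generated modules $Q(F)$, compatible with $h$. The stalk cohomology of $Rg_*F$ at $t$ consists of the groups $\Tor_i(Q(F),\CC)$.

A surjective endomorphism of a finitely generated module is bijective. So by Nakayama's lemma, $\alpha\notin\Sp(F)$ if and only if $h-\alpha$ is bijective on $Q(F)$. For the same reason, $h-\alpha$ is bijective on the middle term of a short exact sequence if and only if it is so on both ends.
\end{proof}

\section{A vanishing theorem without non-degeneracy}\label{sec:4}

We keep $Y$ and $V$ as above. Let $\Lambda$ be the largest linear subspace of the convex cone generated by the resonant directions of $V$. As a cone, it is generated by the resonant directions which it contains. In particular it is rational. Let $S\subset T$ be the corresponding subtorus and $q:T\to T/S$ the quotient map.

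\begin{theorem}\label{formula}
For every $j$ we have
\begin{equation}
\dim H^j(Y;V)=\chi\bigl(T/S;\ \pH^{j-d}(Rq_*V[d])\bigr).
\end{equation}
\end{theorem}

\begin{proof}
This is clear if $S=T$. Otherwise, the image in $\RR^n/\Lambda$ of the cone of resonant directions contains no line. So the set of $w\in\Lambda^\perp$ with $\langle w,u\rangle\leq0$ for all resonant $u$ has non-empty interior in $\Lambda^\perp$. Choose in it a lattice point to which Lemma \ref{morse} applies for $G=Rq_*V[d]$, and let $g$ be the corresponding monomial on $T/S$. By Proposition \ref{key}, $R\Gamma(D_0;Rg_*G)=0$. Hence \eqref{tr2} gives $\Theta(Rg_*G)\simeq R\Gamma(Y;V)[d]$, and Lemma \ref{morse} gives the formula.
\end{proof}

\begin{corollary}\label{van}
{\rm(i)} If $\dim\Lambda\leq1$, then $H^j(Y;V)=0$ for $j\neq d$. If $\Lambda\neq0$ and the fibers of $q|_Y$ have dimension $\leq f$, then $H^j(Y;V)=0$ for $j<d-\min\{f,\dim\Lambda-1\}$.

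{\rm(ii)} For a general character $\xi$ of $\pi_1(T/S)$, we have $\dim H^j(Y;V\otimes\CC_\xi)=\dim H^j(Y;V)$ for all $j$.
\end{corollary}

\begin{proof}
If $\Lambda=0$, then $Rq_*V[d]=V[d]$ is perverse. Otherwise use Lemma \ref{ampl}. This proves (i), the vanishing for $j>d$ being Artin's theorem.

For (ii), note that $\zeta_u^{V\otimes\CC_\xi}(z)=\zeta^V_u(\xi(u)z)$. For general $\xi$, the resonant directions of $V\otimes\CC_\xi$ are therefore those of $V$ which lie in $\Lambda$. So $\Lambda$ is unchanged. The Euler characteristics in Theorem \ref{formula} are unchanged by a rank one twist on $T/S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The projection $T\to T_0$ maps each fiber of $q|_W$ injectively into a coset of a subtorus of dimension $\dim p(\Lambda(c))$. Hence (i) follows from Corollary \ref{van}.

We prove (ii) and (iii) together, the latter for any $Y$ and $V$. For (iii) let $T'=T$ and $F=V[d]$. For (ii) let $T'=T_0$, $V=\LL_c$ and $F=\M[d]$. In both cases $F$ is perverse. Let $g=y^w$ be a monomial on $T'$ to which Lemma \ref{morse} applies for $F$. The map in question factors as
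\begin{equation}
R\Gamma_c(T';F)\overset{a}{\longrightarrow}\Theta(Rg_!F)\simeq\Theta(Rg_*F)\overset{b}{\longrightarrow}R\Gamma(T';F).
\end{equation}
By \eqref{tr2} and Proposition \ref{key}, $b$ is an isomorphism if and only if no resonant $u$ has $\langle w,u\rangle>0$.

Suppose that $ba$ is an isomorphism. By Artin's theorem its source and target lie in degree $0$. So does the middle term, and it has the same dimension $\chi(T';F)$ as the target. Thus the surjection $b$ is an isomorphism. This holds for all $w$ outside finitely many hyperplanes. Hence every resonant $u$ is orthogonal to all characters of $T'$, which is the stated condition in both cases.

Conversely, assume this condition. Then $b$ is an isomorphism. By \eqref{tr1} and Verdier duality, $a$ is an isomorphism if $1\notin\Sp(\mathbb DF)$, where $\Sp$ is formed with the monomial $1/g$. In case (iii) we have $\mathbb DF=V^\vee[d]$, and Proposition \ref{key} applies. In case (ii) we have $\mathbb DF=\iota_!V^\vee[d]$. The kernel and the cokernel of $\iota_!V^\vee[d]\to R\iota_*V^\vee[d]$ are the kernel and the cokernel of the logarithm of the monodromy on the unipotent nearby cycles along $P_1\cdots P_k$ (see \cite{Be}). So these two perverse sheaves have the same composition factors. By Lemma \ref{add} we may replace $\mathbb DF$ by $R\iota_*V^\vee[d]$, and Proposition \ref{key} applies again.
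\end{proof}

\begin{lemma}\label{reg}
Let $\nu\in\ZZ^d$ be regular, and let $u$ be primitive with $p(u)\in\ZZ_{>0}\nu$. Then $\zeta_u=1$ unless $u=\tl\nu$ and $\nu$ is the inner normal of a facet of $\Delta$. In that case $\zeta_u$ is a power of $1-z$.
\end{lemma}

\begin{proof}
Take a smooth projective toric compactification $X_\Sigma$ of $T_0$ whose fan has the ray $\RR_{\geq0}\nu$, and let $O$ be the corresponding orbit. Since $\nu$ is regular, $X_\Sigma\setminus W$ is a simple normal crossing divisor near $O$. Choose a good compactification $X\to X_\Sigma$ of $W$ which is an isomorphism over a neighborhood of $O$.

If $p(v_E)\in\ZZ_{>0}\nu$, the generic point of $E$ maps into $O$. So $E$ is the closure of $O$, we have $v_E=\tl\nu$, and $E^\circ=O\setminus\bigcup_i\{P_i^\nu=0\}$. If the face of $\Delta$ supported by $\nu$ is not a facet, a subtorus of $O$ of positive dimension preserves $E^\circ$. Then $\chi(E^\circ)=0$.
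\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
By Lemma \ref{reg}, for each resonant $u$ the vector $p(u)$ is zero or a positive multiple of a bad vector. So $p(\Lambda(c))$ is a linear subspace of the cone generated by the bad vectors. Apply Theorem \ref{main} (i).
\end{proof}

\begin{example}\label{ex1}
For $1\leq\ell<d$ take general polynomials $P_1(x_1,\dots,x_\ell)$ and $P_2(x_{\ell+1},\dots,x_d)$ with $\dim\Delta=d$, so that $W=W_1\times W_2$. Let the exponents be zero on $W_1$ and general on $W_2$. Then $H^{d-\ell}(W;\LL_c)\neq0$ by the K\"unneth formula. The bad vectors are the facet normals of $\Delta_1$, which generate $\RR^\ell$, and we have $\dim\Lambda(c)=\ell+1$, $\dim p(\Lambda(c))=\ell$. So our bounds are attained. The case $\ell=1$ shows that a closed half-space does not suffice in Corollary \ref{half}.
\end{example}

\begin{example}\label{ex2}
The nonresonance of \cite{GKZ} alone does not imply \eqref{conc}. Let $f=x_1+x_2+(x_1x_2)^{-1}$, $P_1=(f-1)(f-2)$ and $c=(0,0,\alpha)$ with $\alpha$ irrational. For each facet we have $\langle\tl\nu,c\rangle=-2\alpha\notin\ZZ$. But $\LL_c$ is the pull-back by $f$ of a local system on $\CC\setminus\{1,2\}$ with $H^1\neq0$. The image of $\pi_1(W)$ has finite index in $\pi_1(\CC\setminus\{1,2\})$, so $H^1(W;\LL_c)\neq0$.
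\end{example}

\begin{example}\label{ex3}
Let $P_1$ define a plane sextic $C$ whose singularities are six ordinary cusps, in general position with respect to the coordinate triangle. All such curves give the same polynomials $\zeta_u$. For $c=(0,0,1/6)$ the local system $\LL_c$ extends to $\PP^2\setminus C$ and is non-trivial on each coordinate line. By the Gysin sequence, $H^1(W;\LL_c)\simeq H^1(\PP^2\setminus C;\LL_c)$. By Zariski's classical results (see \cite{Li}), this group is non-zero if and only if the cusps lie on a conic, and both cases occur.
\end{example}

\section{A vanishing theorem for degenerations}\label{sec:5}

Let $B\subset\CC$ be a Zariski open neighborhood of $0$ with coordinate $s$. Let $\cY\subset T\times B$ be a closed subvariety which is smooth over $B$ of pure relative dimension $e$, with fibers $Y_s$. Let $V$ be a local system on $\cY$, and $h$ the monodromy around $s=0$. Below, $s\neq0$ is small.

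\begin{lemma}\label{surj}
The module $\sM(Y_0)$ is a quotient of $\sM(Y_s)/(h-1)\sM(Y_s)$. In particular $(-1)^e\chi(Y_0)\leq(-1)^e\chi(Y_s)$.
\end{lemma}

\begin{proof}
Let $\cY'$ be the part of $\cY$ over a small disk about $0$, and take coefficients in $V\otimes\cR$. By the Wang sequence, $H^{e+1}(\cY'\setminus Y_0)$ is the cokernel of $h-1$ on $\sM(Y_s)$. The Gysin sequence
\begin{equation}
H^{e+1}(\cY'\setminus Y_0)\longrightarrow H^e(Y_0)\longrightarrow H^{e+2}(\cY')
\end{equation}
ends with zero, because $\cY'$ is a Stein manifold of dimension $e+1$.
\end{proof}

Choose a good compactification $X$ of $\cY\setminus Y_0$ which contains $\cY$ as an open subset. Let $\cE$ be the set of components $E$ of $X\setminus\cY$ with $\ord_Es>0$. Since $\cY$ is closed in $T\times B$, we have $v_E\neq0$ for $E\in\cE$.

\begin{proposition}\label{summand}
Assume that $Y_s$ is essential for general $s$ and that $\sum_{E\in\cE}\chi(E^\circ)\mu_E=0$. Then $H^j(Y_0;V)$ is isomorphic to the generalized $1$-eigenspace of $h$ on $H^j(Y_s;V)$ for every $j$.
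\end{proposition}

\begin{proof}
Apply Proposition \ref{nocancel} to $U=\cY\setminus Y_0$ and $g=s$. The components of $Y_0$ contribute $(\lambda-1)^r$ to \eqref{Phi}, where $r=(-1)^e\chi(Y_0)\rk V$ is the rank of $\sM(Y_0)$. Write $\Phi=(\lambda-1)^r\Phi'$. The determinants coming from $\cE$ are prime to $\lambda-1$, because $v_E\neq0$. Hence $\Phi'\in\sR[\lambda]$. The order of $\overline{\Phi'}$ at $1$ is $(-1)^e\sum_{E\in\cE}\chi(E^\circ)\mu_E=0$.

Localize at the trivial character. Then $\Phi'(1)$ is a unit, so $\lambda-1$ and $\Phi'$ generate the unit ideal. As $\Phi(h)=0$, we get $\sM(Y_s)=\sM'\oplus\sM''$, where $h-1$ is nilpotent on $\sM'$ and invertible on $\sM''$, and $\sM'$ has rank $r$. By Lemma \ref{surj}, $\sM'$ surjects onto $\sM(Y_0)$. The ranks agree and $\sM'$ is torsion-free by Proposition \ref{tf}, so this map is an isomorphism. Now use \eqref{tor}.
\end{proof}

Choose general Laurent polynomials $P_i'$ with Newton polytopes $\Delta_i$, and put
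\begin{equation}
\cW=\{(y,s)\in T\times\CC\mid y_{d+i}=(P_i+sP_i')(y_1,\dots,y_d)\ \ (1\leq i\leq k)\}.
\end{equation}
This family is smooth over $\CC$ and $W_0=W$. For all but finitely many $s$, the polynomials $P_i+sP_i'$ have Newton polytopes $\Delta_i$ and are strongly non-degenerate in the sense of \cite[Definition 3.9]{ET}. Define $\cE$ as above for $\cY=\cW$.

\begin{theorem}\label{deg}
Assume that $\dim\Delta_i=d$ for all $i$ and that $c\notin\ZZ^n$. Assume also that $\sum\chi(E^\circ)=0$, where the sum is over those $E\in\cE$ with $v_E\in\Lambda(c)$ and $\langle v_E,c\rangle\in\ZZ$. Then the concentration \eqref{conc} holds.
\end{theorem}

\begin{proof}
By Corollary \ref{van} (ii), it suffices to prove \eqref{conc} for a very general point $c'$ of $c+\Lambda(c)^\perp\subset\CC^n$. We have $c'\notin\ZZ^n$. Moreover $\langle v_E,c'\rangle\in\ZZ$ if and only if $v_E\in\Lambda(c)$ and $\langle v_E,c\rangle\in\ZZ$. By Proposition \ref{summand}, $H^j(W;\LL_{c'})$ embeds in $H^j(W_s;\LL_{c'})$. By \cite[Theorem 5.1]{ET}, the latter vanishes for $j\neq d$, since the perturbed tuple is strongly non-degenerate with $d$-dimensional Newton polytopes and $c'\notin\ZZ^n$.
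\end{proof}

The sum is empty if $\Lambda(c)=0$. If $(P_1,\dots,P_k)$ is strongly non-degenerate, we may take $X=X_\Sigma\times\PP^1$ near $s=0$, where $\Sigma$ is a smooth projective subdivision of the dual fan of $\Delta$. Then $\cE=\emptyset$, which is the case treated in \cite{ET}.

Next let $Q_1,\dots,Q_l$ ($l<n$) be Laurent polynomials on $T$ with $n$-dimensional Newton polytopes, defining a smooth complete intersection $Z$. We allow $Z$ to be degenerate at infinity. Perturbing the $Q_i$ in the same way, we get a family $Z_s$ which is smooth over a Zariski neighborhood of $0$, and a set $\cE$.

\begin{corollary}\label{ci}
Let $\xi$ be a non-trivial character of $\pi_1(T)$. If $\sum\chi(E^\circ)=0$, where the sum is over those $E\in\cE$ with $\xi(v_E)=1$, then $H^j(Z;\CC_\xi)=0$ for $j\neq n-l$.
\end{corollary}

\begin{proof}
By \cite{Kh}, the general $Z_s$ is connected and has non-zero Euler characteristic, so it is essential. By \cite[Theorem 1.1]{ET}, $H^j(Z_s;\CC_\xi)=0$ for $j\neq n-l$. Apply Proposition \ref{summand}.
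\end{proof}

Finally we return to arbitrary $\Delta_i$ with $\dim\Delta=d$, and give a condition which does not involve the coefficients. For $a\in\ZZ_{\geq0}^k$ write $\Vol_\ZZ(\Delta^a)$ for the normalized mixed volume in which $\Delta_i$ is repeated $a_i$ times. For a facet $\gamma=\gamma_1+\dots+\gamma_k$ of $\Delta$ with primitive inner normal $\nu_\gamma$, define $\Vol_\ZZ(\gamma^a)$ likewise in dimension $d-1$ (it is $1$ if $d=1$). Put
\begin{equation}
V_\gamma=\sum_{|a|=d-1}\Vol_\ZZ(\gamma^a),\qquad V_i=\sum_{|a|=d,\ a_i\geq1}\Vol_\ZZ(\Delta^a).
\end{equation}
With the standard basis $e_1,\dots,e_n$ of $\RR^n$, form the Minkowski sum of segments
\begin{equation}
\Pi=\sum_\gamma[0,V_\gamma\tl\nu_\gamma]+\sum_{i=1}^k[0,V_ie_{d+i}]\subset\RR^n .
\end{equation}
Let $r(c)$ be the dimension of the span of the primitive vectors $u$ such that $\langle u,c\rangle$ is rational and $\varphi(b)u\in\Pi$, where $b$ is the denominator of $\langle u,c\rangle$ and $\varphi$ is Euler's function.

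\begin{theorem}\label{unif}
For all Laurent polynomials $P_1,\dots,P_k$ with Newton polytopes $\Delta_1,\dots,\Delta_k$ we have
\begin{equation}
H^j(W;\LL_c)=0\qquad(j\leq d-\max\{r(c),1\}).
\end{equation}
In particular, if $r(c)\leq1$, then \eqref{conc} holds whatever the coefficients are.
\end{theorem}

\begin{proof}
For any tuple put $\Pi(W)=\sum_u[0,(\deg\zeta_u)u]$. By \eqref{degree}, its support function at $w\in\ZZ^n$ is $(-1)^{d-1}\chi(W\cap\{y^w=t\})$ for general $t$.

For a strongly non-degenerate tuple, $X_\Sigma$ is a good compactification of $W$. The Bernstein-Khovanskii-Kushnirenko formula (\cite{Kh}, \cite[Theorem 2.4]{ET}) and inclusion-exclusion give $\zeta_{\tl\nu_\gamma}=(1-z)^{V_\gamma}$ and $\zeta_{e_{d+i}}=(1-z)^{V_i}$. All other $\zeta_u$ equal $1$. Thus $\Pi(W_s)=\Pi$ for general $s$.

Fix $w$ such that $y^w$ is non-constant on $W$. For general $t$, the family $\cW\cap\{y^w=t\}$ is smooth over a Zariski neighborhood of $s=0$. Its general fiber is the general fiber of $(y^w,s):\cW\to\CC^*\times\CC$. By Lemma \ref{surj}, the support function of $\Pi(W)$ at $w$ is at most that of $\Pi$. If $y^w$ is constant on $W$, this is trivial. Hence $\Pi(W)\subset\Pi$.

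Now let $u$ be resonant for $c$. By \eqref{zeta0}, the polynomial $\zeta_u$ has rational coefficients and its zeros are roots of unity. So $\langle u,c\rangle$ is rational, and $\zeta_u$ is divisible by the $b$-th cyclotomic polynomial, where $b$ is its denominator. Therefore $\varphi(b)u\in[0,(\deg\zeta_u)u]\subset\Pi$. It follows that $\dim\Lambda(c)\leq r(c)$, and Theorem \ref{main} (i) applies.
\end{proof}

We do not claim that the polytope $\Pi$ is optimal. Example \ref{ex2} shows, however, that the facet normals alone would not be enough.

\end{document}
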